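\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{define}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\textbf{Nash implementation by finite stochastic mechanisms: a full characterization for generic utilities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{x22} characterizes the social choice functions that stochastic mechanisms can implement in mixed Nash equilibrium, using infinitely many messages. We characterize those that a \emph{finite} mechanism can implement, exactly and without transfers, for three or more agents, finitely many states and outcomes, and generic utilities. Besides Maskin monotonicity, two conditions are needed. Both concern only states at which at least half of the agents rank the chosen outcome last. When there is no such state, Xiong's theorem holds with a finite mechanism. Otherwise it can fail for finite mechanisms on an open set of utilities, even under no-veto power.
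\end{abstract}

\section{Introduction}

A mechanism implements a social goal if all of its equilibria deliver that goal. For Nash equilibrium and three or more agents, \citet{maskin} shows that monotonicity is necessary, and that it is sufficient under no-veto power. \citet{mr} close the gap. Lotteries simplify the answer: with strict preferences, no-veto power can be dropped \citep{bochet,bo}. Finally, \citet[Theorem 2]{x22} proves that a small modification of Maskin monotonicity characterizes mixed-Nash implementation for all expected-utility preferences.

Xiong's mechanism removes an unwanted equilibrium by letting some agent always gain from naming a larger integer. \citet{jackson} objects to such devices, and gives a monotonic social choice function that no finite mechanism implements once mixed equilibria are counted. What, then, can finite mechanisms implement? The positive results that we know of change the question or treat a particular rule. \citet{am} implement approximately. \citet{cksx} implement every monotonic social choice function exactly, but use monetary transfers, as do \citet{bcs} for correlated equilibrium. \citet{ckr} dispense with transfers, but tolerate some unwanted mixed equilibria. \citet{kn} implement majority rule between two outcomes. The characterization without transfers or other domain restrictions is raised in the introduction of \citet{cksx} as a direction for research.

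We give this characterization for generic utilities (Theorem \ref{thm:main}). Following \citet{x23}, call an agent \emph{active} at a state if the chosen outcome is not her worst. Finiteness gives the active agents the power to enforce the chosen outcome in two situations: when all of them rank it first, and when there is only one of them. Each situation yields a necessary condition, and these two conditions together with Maskin monotonicity are sufficient. In particular, if a strict majority is active at every state, finite mechanisms implement everything that infinite ones do.

The sufficiency proof borrows several ideas. From \citet{am} we take lotteries that reward truthful reports of preferences, and repeated announcements in which the first liar is penalized. From \citet{cksx} we take the use of a reported preference to select a best challenge. Using differences between utility functions to penalize one agent at a time is the idea of \citet{ads} in repeated games. Our mechanism for two outcomes extends the blocs of \citet{kn}. The main difficulty is that incentives given by lotteries need room inside the simplex, whereas the desired outcome is one of its vertices. Lemma \ref{lem:reduce} lets the designer act as if she knew the state whenever the outcome is not the desired one. Further constructions deal with the inactive agents, who welcome any departure from that outcome.

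Relative to \citet{x22}, we assume finitely many states and a regularity condition. The condition permits many ties and holds for an open dense set of utilities of full measure. It cannot simply be deleted (Section \ref{sec:regular}), and we do not characterize the remaining non-generic environments.

Section \ref{sec:model} sets up the model, and Section \ref{sec:main} states and proves the characterization. Section \ref{sec:versus} compares finite and infinite mechanisms, Section \ref{sec:regular} discusses regularity, and Section \ref{sec:conclusion} concludes. The lemmas are proved in the appendix.

\section{Model}\label{sec:model}

\subsection{Environment}

There are agents $\I=\{1,\dots,I\}$ with $I\geq3$, a finite set of states $\Theta$, a finite set of outcomes $Z$, and a social choice function (SCF) $f:\Theta\to Z$. We assume that $f$ is not constant, since constant SCFs are trivially implementable. Let $Y=\triangle(Z)$, let $Y^\circ$ be the set of lotteries with full support, and regard $Z$ as a subset of $Y$. At state $\theta$, agent $i$ has a Bernoulli utility $u_i^\theta\in\mathbb{R}^Z$ and values $y\in Y$ at $u_i^\theta\cdot y$. Define
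\begin{align*}
\LL_i(y,\theta)&=\{y'\in Y: u_i^\theta\cdot y'\leq u_i^\theta\cdot y\},\\
B(\theta)&=\{i\in\I: f(\theta)\in\arg\min\nolimits_{z\in Z}u_i^\theta(z)\},\qquad A(\theta)=\I\setminus B(\theta).
\end{align*}
The members of $A(\theta)$ are the \emph{active} agents. A state $\theta$ is \emph{polarized} if $f(\theta)$ is a best outcome of every active agent.

\begin{define}[regularity]
The environment is regular if the following hold.

(R1) If $B(\theta)\neq\varnothing$, no agent is indifferent at $\theta$ between $f(\theta)$ and another element of $Z$.

(R2) If $|Z|\geq3$, every set of agents who share one preference on $Y$ at some state has fewer than $I/2$ members, and contains no set $A(s)$ with $s\in\Theta$ and $|A(s)|\geq2$.
\end{define}

Suppose that preferences on $Z$ are strict and, if $|Z|\geq3$, that no two agents have the same preference on $Y$ at the same state. Then the environment is regular for every $f$. These requirements hold outside a finite union of proper algebraic subsets of the space of utilities, which is what we mean by generic.

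By (R1), no agent is indifferent among all outcomes, and
\begin{equation}\label{eq:bottom}
i\in B(\theta)\iff\LL_i(f(\theta),\theta)=\{f(\theta)\}.
\end{equation}

\subsection{Mechanisms and Nash implementation}

A mechanism consists of countable message sets $M_i$ and an outcome function $g:\prod_iM_i\to Y$. It is \emph{finite} if every $M_i$ is finite. For a profile $\lambda$ of mixed strategies, $g(\lambda)$ is the induced lottery. A message or a message profile is \emph{played} if it has positive probability under $\lambda$. ``Equilibrium'' always means Nash equilibrium, pure or mixed.

\begin{define}[implementation]
A mechanism mixed-Nash-implements $f$ if at every $\theta$ it has an equilibrium and every equilibrium $\lambda$ satisfies $g(\lambda)=f(\theta)$. It double-Nash-implements $f$ if, in addition, it has a pure equilibrium at every $\theta$.
\end{define}

\section{Finite mechanisms: a full characterization}\label{sec:main}

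We recall the benchmark in Section \ref{sec:benchmark}. Section \ref{sec:statement} contains the characterization and the proof of necessity, and Section \ref{sec:suff} the proof of sufficiency.

\subsection{Xiong's theorem}\label{sec:benchmark}

Say that a state $s$ \emph{passes} at $\theta$ if $\LL_i(f(s),s)\subset\LL_i(f(s),\theta)$ for every $i$, and that it \emph{fails} at $\theta$ otherwise.

\begin{define}[Maskin monotonicity]
Maskin monotonicity holds if $f(s)=f(\theta)$ whenever $s$ passes at $\theta$.
\end{define}

The condition in \citet{x22}, $\widehat{\LL}^Y$-monotonicity, differs from this one only in replacing $\LL_i(f(s),s)$ by $\{f(s)\}$ for certain $i\in B(s)$. By (\ref{eq:bottom}), the two coincide in regular environments, where his theorem therefore reads as follows.

\begin{theo}[\citealp{x22}]\label{thm:xiong}
In a regular environment, $f$ is mixed-Nash-implemented by some, possibly infinite, mechanism if and only if Maskin monotonicity holds.
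\end{theo}

We use Theorem \ref{thm:xiong} only for comparison.

\subsection{A full characterization}\label{sec:statement}

\begin{define}[overlap]
Overlap holds if $A(\theta)\cap A(\theta')\neq\varnothing$ for all polarized states $\theta$ and $\theta'$, distinct or not.
\end{define}

\begin{define}[sole-agent monotonicity]
Sole-agent monotonicity holds if, whenever $A(s)=\{d\}$ for a state $s$ and an agent $d$,
\[
\LL_d(f(\theta),\theta)\subset\LL_d(f(s),\theta')\ \Longrightarrow\ f(\theta')=f(s),\qquad\forall(\theta,\theta')\in\Theta\times\Theta.
\]
\end{define}

\begin{theo}\label{thm:main}
In a regular environment, the following statements are equivalent.

(i) A finite mechanism mixed-Nash-implements $f$;

(ii) a finite mechanism double-Nash-implements $f$;

(iii) Maskin monotonicity, overlap and sole-agent monotonicity hold.
\end{theo}

The last two conditions are automatic when $|A(\theta)|>I/2$ for all $\theta$. This gives the following strengthening of Theorem \ref{thm:xiong}.

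\begin{coro}\label{cor:majority}
Maskin monotonicity is necessary and sufficient for double-Nash implementation by a finite mechanism in each of the following cases.

(a) The environment is regular, and a strict majority is active at every state.

(b) At every state all agents are active, and no preference on $Y$ is shared by half or more of the agents.
\end{coro}

Case (b) is a special case of (a) that allows ties between any outcomes. Its first requirement is the no-worst-alternative condition used by \citet{bmt}.

Necessity rests on the next lemma, which is proved in Appendix \ref{app:enforce}.

\begin{lemma}\label{lem:enforce}
Assume (R1), and let a finite mechanism mixed-Nash-implement $f$. If $\theta$ is polarized or $|A(\theta)|=1$, then the active agents can enforce $f(\theta)$: there is $m_{A(\theta)}$ such that $g(m_{A(\theta)},m_{B(\theta)})=f(\theta)$ for every $m_{B(\theta)}$.
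\end{lemma}

\noindent\textbf{Proof of (i)$\Rightarrow$(iii) in Theorem \ref{thm:main}:} If $s$ passes at $\theta$, an equilibrium at $s$ is an equilibrium at $\theta$. This gives Maskin monotonicity.

Suppose that two polarized states have disjoint sets of active agents, and let both sets send their enforcing messages. No single agent can change the outcome. The resulting profile is therefore an equilibrium at every state, so $f$ is constant, a contradiction. This gives overlap.

Finally, let $A(s)=\{d\}$, let $m_d$ enforce $f(s)$, and let $\lambda$ be an equilibrium at $\theta$. At $(m_d,\lambda_{-d})$ only $d$ can change the outcome, and only to a lottery in $\LL_d(f(\theta),\theta)$. If this set is contained in $\LL_d(f(s),\theta')$, the profile is an equilibrium at $\theta'$, and so $f(\theta')=f(s)$. $\blacksquare$

\subsection{Sufficiency of the three conditions}\label{sec:suff}

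As (ii)$\Rightarrow$(i) is trivial, it remains to prove (iii)$\Rightarrow$(ii). Assume (iii). Every $A(\theta)$ is nonempty, because a state without active agents is polarized and violates overlap. We assume $|Z|\geq3$ until Section \ref{sec:two}.

\subsubsection{Preliminary construction}\label{sec:prelim}

Let $V=\{v\in\mathbb{R}^Z:\sum_zv_z=0\}$. Normalize every $u_i^\theta$ to be a vector of Euclidean length one in $V$. Two such vectors represent the same preference on $Y$ only if they are equal. By Maskin monotonicity and (\ref{eq:bottom}),
\begin{equation}\label{eq:pass}
s\text{ passes at }\theta\ \Longrightarrow\ f(s)=f(\theta)\text{ and }A(s)\subset A(\theta).
\end{equation}

For $i\in A(\theta)$, the set
\[
\LL_i^\circ(\theta)=\{y\in Y^\circ:u_i^\theta\cdot y<u_i^\theta\cdot f(\theta)\}
\]
is open in $Y^\circ$ and dense in $\LL_i(f(\theta),\theta)$. Hence there are \emph{penalties} $\pi_i^\theta\in Y^\circ$, for $i\in A(\theta)$, such that
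\begin{equation}\label{eq:pen}
u_i^\theta\cdot\pi_i^\theta<u_i^\theta\cdot f(\theta)\quad\text{and}\quad u_i^\theta\cdot\pi_i^\theta<u_i^\theta\cdot\pi_j^\theta\ \text{ for all }j\in A(\theta)\text{ with }j>i.
\end{equation}
Indeed, choose them in increasing order of $i$, each close enough to $f(\theta)$. They can all be placed in any given neighborhood of $f(\theta)$.

A message will consist of a \emph{ballot} and a \emph{report}. A \emph{frame} specifies finite sets of ballots $\Omega_i$, a set $S\subset\{s\in\Theta:|A(s)|\geq2\}$, and a \emph{label} $\sigma(\omega)\in S\cup\{*\}$ for each $\omega\in\Omega=\prod_i\Omega_i$. A ballot profile is \emph{good} at $\theta$ if its label is a state that passes at $\theta$, and \emph{bad} at $\theta$ otherwise. \emph{Targets} are functions $\gamma^\theta:\Omega\to Y$, one for each $\theta$, such that
\[
\gamma^\theta(\omega)=f(\theta)\ \text{ if $\omega$ is good at $\theta$},\qquad\gamma^\theta(\omega)\in Y^\circ\ \text{ if $\omega$ is bad at $\theta$}.
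\]
Targets at bad profiles may depend on the true state in any way. The next lemma, proved in Appendix \ref{app:reduce}, says that the designer can nevertheless deliver them.

\begin{lemma}\label{lem:reduce}
Fix a frame, targets and $\varepsilon>0$. There are finite sets of reports $E_i$, truthful reports $e_i^\theta\in E_i$, and a mechanism with $M_i=\Omega_i\times E_i$, such that the following hold at every $\theta$.

(a) For all $\omega$, $i$ and $e_i$, we have $g(\omega,e^\theta)=\gamma^\theta(\omega)$ and $u_i^\theta\cdot g(\omega,e_i,e_{-i}^\theta)\leq u_i^\theta\cdot\gamma^\theta(\omega)$.

(b) If $(\omega,e)$ is played in an equilibrium at $\theta$ and $e\neq e^\theta$, then $\omega$ is good at $\theta$, and $g(\omega',e)=f(\theta)$ for every $\omega'$ with $\sigma(\omega')=\sigma(\omega)$.

(c) If $\sigma(\omega)=*$, then for every $e$, the lottery $g(\omega,e)$ is within distance $\varepsilon$ of the convex hull of $\{\gamma^{\theta'}(\omega):\theta'\in\Theta\}$.
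\end{lemma}

Reports need not be truthful at good profiles, so we cannot treat $\gamma^\theta$ as an ordinary game. Fix an equilibrium at $\theta$, and let $\mu=\prod_i\mu_i$ be its distribution of ballots. A switch by agent $i$ from a played ballot $\omega_i$ to a ballot $\omega_i'$ is \emph{safe} if $i\in B(\theta)$, or if it preserves the label of every played good profile that contains $\omega_i$. Its \emph{gain} is
\[
\sum_{\omega_{-i}:\ (\omega_i,\omega_{-i})\text{ is bad}}\mu_{-i}(\omega_{-i})\ u_i^\theta\cdot\left[\gamma^\theta(\omega_i',\omega_{-i})-\gamma^\theta(\omega_i,\omega_{-i})\right].
\]
The following consequence of Lemma \ref{lem:reduce} is proved in Appendix \ref{app:safe}.

\begin{lemma}\label{lem:safe}
In any equilibrium at $\theta$ of the mechanism of Lemma \ref{lem:reduce}:

(a) every played $(\omega,e)$ has outcome $\gamma^\theta(\omega)$, and $u_i^\theta\cdot\gamma^\theta(\omega_i,\mu_{-i})$ is the same for all played ballots $\omega_i$ of agent $i$;

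(b) no safe switch has a positive gain.
\end{lemma}

\subsubsection{A canonical mechanism}\label{sec:canonical}

Here and in Section \ref{sec:proof}, suppose that $|A(s)|\geq2$ for every state $s$. Call $s$ \emph{flexible} if it is not polarized and $|B(s)|\geq2$, and \emph{rigid} otherwise. Then
\begin{equation}\label{eq:rigid}
A(s)\cap A(s')\neq\varnothing\quad\text{for all rigid }s,s'.
\end{equation}
If both states are polarized, this is overlap. If not, one set omits at most one agent, and the other has at least two members.

\paragraph{The frame.} Let $S=\Theta$. A ballot says, for each state $s$, whether the agent \emph{signs} or \emph{refuses} $s$. If $s$ is flexible, a member of $A(s)$ who signs it also chooses whether her signature is \emph{firm} or \emph{conditional}. All other signatures are firm.
\begin{itemize}
\item A rigid state $s$ is \emph{adopted} if all members of $A(s)$ sign it.
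\item A flexible state $s$ is \emph{adopted} if all agents sign it, or if one member of $B(s)$ refuses it and all other agents sign it firmly.
\end{itemize}
List the flexible states in weakly increasing order of $|A(s)|$, followed by the rigid states. The label of a ballot profile is the first adopted state on the list, or $*$ if none is adopted.

\paragraph{The targets.} Fix $\theta$, and write $a=f(\theta)$ and $u_i=u_i^\theta$. Let $s$ be the \emph{last} state on the list that passes at $\theta$. It exists because $\theta$ passes at itself. We single out certain \emph{proper} ballots for the members of $A(s)$, who are active at $\theta$ by (\ref{eq:pass}). If $\omega$ is bad and some member of $A(s)$ has an improper ballot, we set
\begin{equation}\label{eq:improper}
\gamma^\theta(\omega)=\pi_i^\theta,\quad\text{where $i$ is the smallest such member.}
\end{equation}

\emph{Case (1): $s$ is rigid.} A ballot is proper if it signs $s$ and refuses every state that fails at $\theta$. If all members of $A(s)$ have proper ballots, then $s$ is adopted. No failing rigid state is adopted, by (\ref{eq:rigid}), and no failing flexible state is adopted, because two agents refuse it. The profile is thus good, and (\ref{eq:improper}) covers all bad profiles.

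\emph{Case (2): $s$ is flexible.} Then all rigid states fail at $\theta$, the state $\theta$ is flexible, and $|A(\theta)|\leq|A(s)|$. By (\ref{eq:pass}), $A(s)=A(\theta)$. Denote this set by $A$ and its complement by $B$. Some member of $A$ finds $a$ neither best nor worst at $\theta$, and by (R2) another member has a different preference. To lighten notation, call them agents 1 and 2, respectively.

A ballot of $i\in A$ is proper if it refuses every failing state and signs $s$ firmly, with two exceptions: agent 1 may instead refuse $s$, and agent 2 may instead sign $s$ conditionally. For any ballot profile, put
\begin{gather*}
\alpha=\one[\text{1 refuses }s],\qquad\beta=\one[\text{2 signs $s$ conditionally}],\\
D=\{j\in B:j\text{ refuses }s\},\qquad O=\{j\in B:j\text{ signs a state other than }s\}.
\end{gather*}
If all ballots in $A$ are proper, no failing flexible state is adopted. Such a profile is therefore bad if and only if no flexible state is adopted. Moreover, it does not adopt $s$ if and only if
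\begin{equation}\label{eq:bad}
\alpha=1\quad\text{or}\quad|D|+\beta\geq2.
\end{equation}

Let $\mathcal{K}=\{v\in V:v_z>0\text{ for all }z\neq a\}$, an open convex cone in $V$. We have $u_j\cdot v>0$ for $j\in B$ and $v\in\mathcal{K}$. Choose $y,b\in\mathcal{K}$ with $u_1\cdot y=0$, $u_2\cdot b<0$ and $\|b\|<1/I$, and set
\[
k=1-u_1\cdot u_2\in(0,2],\qquad q=-u_2\cdot b\in(0,1),\qquad c=\min_{j\in B}u_j\cdot y/I>0.
\]
Define
\[
v(\alpha,\beta,D)=
\begin{cases}
y+\xi\beta(u_2-u_1)&\text{if }\alpha=1,\ D=\varnothing,\\
(1-|D|/I)\,y+\xi(u_1-\beta u_2)&\text{if }\alpha=1,\ D\neq\varnothing,\\
\xi(|D|+\beta)\,b&\text{if }\alpha=0,\ |D|+\beta\geq2,\\
0&\text{otherwise.}
\end{cases}
\]
Here $\xi>0$ is so small that $11\xi<cq$ and the vectors in the first three lines lie in $\mathcal{K}$. At a bad profile in which all ballots in $A$ are proper, set
\begin{equation}\label{eq:proper}
\gamma^\theta(\omega)=a+\eta\,v(\alpha,\beta,D)-\eta'\sum_{j\in O}u_j.
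\end{equation}
Choose $\eta>0$ and then $\eta'>0$ so small that these lotteries lie in $Y^\circ$ and each $i\in A$ strictly prefers all of them to $\pi_i^\theta$.

The idea behind (\ref{eq:proper}) is that agent 1 answers refusals in $B$ by refusing $s$ herself, which makes the members of $B$ want to sign. If she refuses when all of them sign, agent 2 makes this costly by signing conditionally.

The canonical mechanism is obtained by applying Lemma \ref{lem:reduce} to this frame and these targets, with any $\varepsilon>0$.

\subsubsection{Proof of (iii)$\Rightarrow$(ii) when at least two agents are always active}\label{sec:proof}

Fix the true state $\theta$ and keep the notation above.

First, let every agent report truthfully, sign $s$ firmly and refuse all other states. The outcome is $a$. By Lemma \ref{lem:reduce}(a), this is an equilibrium if no change of ballot gives the deviator a better target. A single agent cannot get another state adopted. She prevents the adoption of $s$ only if she belongs to $A(s)$ and refuses $s$. The target is then her own penalty or, for agent 1 in Case (2), $a+\eta y$. Neither is better for her than $a$. Thus a pure equilibrium exists.

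Second, consider any equilibrium. By Lemma \ref{lem:safe}(a), it suffices to show that no bad ballot profile is played. Suppose that one is.

\paragraph{Step 1: in every played bad profile, all ballots in $A(s)$ are proper.} Otherwise, let $i$ be the smallest member of $A(s)$ with an improper ballot in some played bad profile. Let her change that ballot by refusing all failing states and signing $s$ firmly, keeping the other entries.

This switch is safe. Indeed, the label $s'$ of a good profile passes, so $s$ does not precede $s'$. The states that precede $s'$ can only lose her signature, so they remain unadopted, while $s'$ remains adopted.

At each played bad profile containing her old ballot, the target was $\pi_i^\theta$. It becomes $a$, or $\pi_j^\theta$ with $j>i$, or a lottery in (\ref{eq:proper}). The gain is positive, contrary to Lemma \ref{lem:safe}(b).

In Case (1), a profile in which all these ballots are proper is good, so we already have a contradiction. Assume Case (2) from now on.

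\paragraph{Step 2: members of $B$ sign no state other than $s$.} Each $j\in B$ strictly prefers every lottery in $Y^\circ$ to $a$, so her equilibrium payoff exceeds $u_j\cdot a$. By Lemma \ref{lem:safe}(a),
\begin{equation}\label{eq:meets}
\text{every played ballot of a member of $B$ belongs to a played bad profile.}
\end{equation}
If such a ballot signs states other than $s$, let its owner withdraw those signatures. Each played bad profile remains bad, because no flexible state becomes adopted. Her payoff there rises by $\eta'$, contrary to Lemma \ref{lem:safe}(b).

Since $|B|\geq2$, no played profile adopts a flexible state other than $s$. A played profile is therefore good if and only if it adopts $s$, and its label is then $s$. It follows that a played profile is bad if and only if (\ref{eq:bad}) holds: condition (\ref{eq:bad}) prevents the adoption of $s$, and the converse follows from Step 1. Hence every played profile has target $a+\eta v(\alpha,\beta,D)$. Starting from a played bad profile, this formula remains valid after each of the switches below, which change only an entry for $s$ and keep the ballots in $A$ proper.

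The variables $\alpha$, $\beta$ and $D$ are independent. Put
\[
r=\Pr(\alpha=1),\qquad w=\Pr(\beta=1),\qquad x=\Pr(D\neq\varnothing),
\]
and measure payoff differences in units of $\eta$.

\paragraph{Step 3: three inequalities.} Consider the advantage to agent 1 of refusing $s$, namely $u_1\cdot[v(1,\beta,D)-v(0,\beta,D)]$. It equals $-\xi k\beta$ if $D=\varnothing$, and is at most $3\xi$ if $D\neq\varnothing$. Since $\|v(0,\beta,D)\|<\xi$,
\begin{equation}\label{eq:adv}
\text{this advantage is positive if $\beta=0$ and $D\neq\varnothing$.}
\end{equation}
A switch by agent 1 from refusal to a firm signature is safe, because no good profile contains her refusal. Thus $r>0$ implies $kw(1-x)\leq3x$. As $k\leq2$,
\begin{equation}\label{eq:one}
r>0\ \Longrightarrow\ k(w+x)\leq7x.
\end{equation}

Next, let a member of $B$ switch from refusing to signing $s$. If $\alpha=1$, she gains at least $c-4\xi>0$. If $\alpha=0$, she loses at most $\xi$, and only if $\beta=1$ or another member of $B$ refuses. Thus
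\begin{equation}\label{eq:B}
x>0\ \Longrightarrow\ (c-4\xi)r\leq\xi(1-r)(w+x).
\end{equation}

Finally, a switch by agent 2 from a conditional to a firm signature is safe. She gains at least $\xi q$ if $D\neq\varnothing$, and loses $\xi k$ if $D=\varnothing$ and $\alpha=1$. Thus
\begin{equation}\label{eq:two}
w>0\ \Longrightarrow\ qx\leq kr.
\end{equation}

\paragraph{Step 4: $r=0$.} Suppose that $r>0$ and $x>0$. By (\ref{eq:one}) and (\ref{eq:B}), $r<1$ and $(c-4\xi)kr\leq7\xi x$. If $w>0$, then (\ref{eq:two}) gives $(c-4\xi)q\leq7\xi$, contradicting $11\xi<cq$. Hence $w=0$. Agent 1 both signs and refuses with positive probability, yet by (\ref{eq:adv}) refusing pays strictly more. This contradicts Lemma \ref{lem:safe}(a).

Suppose that $r>0$ and $x=0$. By (\ref{eq:one}), $w=0$. All agents sign $s$ in every played good profile, so a switch by agent 2 from a firm to a conditional signature is safe. She gains $\xi k$ at every played bad profile, contradicting Lemma \ref{lem:safe}(b).

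\paragraph{Step 5: the contradiction.} Since $r=0$, a member $j$ of $B$ who switches from signing to refusing $s$ gains $\xi u_j\cdot b>0$ at every played bad profile. By (\ref{eq:meets}) and Lemma \ref{lem:safe}(b), $D=B$ with probability one. Then $w=0$ by (\ref{eq:two}). All played profiles are bad, so every switch is safe. By (\ref{eq:adv}), agent 1 gains from refusing $s$, contradicting Lemma \ref{lem:safe}(b). $\blacksquare$

\subsubsection{Proof of (iii)$\Rightarrow$(ii) when some state has one active agent}

Suppose that $A(s_0)=\{d\}$. Let $Z_d=\{f(s):A(s)=\{d\}\}$ and $S=\{s:f(s)\notin Z_d\}$. Sole-agent monotonicity with $\theta'=\theta$ gives
\begin{equation}\label{eq:exit}
u_d^\theta(z)<u_d^\theta(f(\theta))\quad\text{for all $\theta$ and all }z\in Z_d\setminus\{f(\theta)\}.
\end{equation}
Agent $d$ is active at every state. Indeed, if $d\in B(\theta)$, then $f(\theta)=f(s_0)$ by (\ref{eq:exit}). By (\ref{eq:bottom}), $\LL_d(f(\theta),\theta)\subset\LL_d(f(s_0),\theta')$ for every $\theta'$, which makes $f$ constant. Consequently the sets $A(s)$, for $s\in S$, all contain $d$ and have at least two members.

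Let $\theta\in S$ and $\theta'\in\Theta$, and let $z$ be a best element of $Z_d$ for $d$ at $\theta$. Since $f(\theta)\neq z$, sole-agent monotonicity shows that $\LL_d(f(\theta'),\theta')\not\subset\LL_d(z,\theta)$. By density, we can choose
\begin{equation}\label{eq:probe}
y(\theta,\theta')\in\LL_d^\circ(\theta')\quad\text{with}\quad u_d^\theta\cdot y(\theta,\theta')>\max_{z\in Z_d}u_d^\theta(z)+\varepsilon,
\end{equation}
with one $\varepsilon>0$ for all such pairs. Take the penalties at each $\theta'$ so close to $f(\theta')$ that $d$, at $\theta'$, strictly prefers each of them to every $y(\theta,\theta')$.

Use the frame of Section \ref{sec:canonical} with only the states in $S$, all treated as rigid. Give $d$ an extra ballot, ``probe $\theta$,'' for each $\theta\in S$. A profile containing it has label $*$, and its target at $\theta'$ is $y(\theta,\theta')$. For profiles without a probe, the targets at a state in $S$ are those of Case (1). At a state $\theta\notin S$, every profile is bad by (\ref{eq:pass}), and profiles without a probe have target $\pi_d^\theta$. Let $\mathcal{M}^0$ be the mechanism given by Lemma \ref{lem:reduce}.

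At $\theta\in S$, a switch from a probe to an ordinary ballot is safe and has a positive gain. So no probe is played in equilibrium, and Step 1 above shows that every equilibrium of $\mathcal{M}^0$ yields $f(\theta)$. The pure equilibrium of Section \ref{sec:proof} survives, since the target of a probe is worse for $d$ than $f(\theta)$. At $\theta\notin S$, every target is strictly worse for $d$ than $f(\theta)$, and hence so is every equilibrium outcome of $\mathcal{M}^0$.

Now add to $\mathcal{M}^0$ a message ``exit with $z$'' for agent $d$, for each $z\in Z_d$. It yields $z$ whatever the others send. If $d$ exits with probability less than one in an equilibrium, conditioning her strategy on not exiting gives an equilibrium of $\mathcal{M}^0$.

Let $\theta\notin S$. Since $d$ can exit with $f(\theta)$, she must exit with probability one, and by (\ref{eq:exit}) she exits with $f(\theta)$. By Lemma \ref{lem:reduce}(a), this exit, together with any ballots and truthful reports of the others, is a pure equilibrium.

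Let $\theta\in S$. By (\ref{eq:probe}) and Lemma \ref{lem:reduce}(c), ``probe $\theta$'' is strictly better for $d$ than every exit, whatever the others send. So the exits do not alter the set of equilibria, and the conclusions for $\mathcal{M}^0$ apply. $\blacksquare$

\subsubsection{Proof of (iii)$\Rightarrow$(ii) with two outcomes}\label{sec:two}

Let $|Z|=2$, and write $\bar z$ for the outcome other than $z$. By (R1), preferences are strict. Every state is polarized, and $A(\theta)$ is the set of agents who prefer $f(\theta)$.

Each agent $i$ names a state $s_i$, and thereby votes for $z_i=f(s_i)$. Extending \citet{kn}, call a nonempty set $Q$ of agents a \emph{bloc} for $z$ if $z_i=z$ and $A(s_i)\subset Q$ for all $i\in Q$. By overlap, any two blocs intersect. They are therefore blocs for the same outcome, and their intersection is a bloc. So if there is a bloc, there is a smallest one. The mechanism selects $z$ if there is a bloc for $z$. Otherwise it selects
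\[
\Big(\frac12,\frac12\Big)+\frac1{4I}\sum_iw_i(z_i-\bar z_i)\in Y^\circ,\qquad w_i=1+\frac1I\,\one[z_j=z_i\text{ for all }j\in A(s_i)].
\]
At $\theta$, it is a pure equilibrium for everyone to name $\theta$: the set $A(\theta)$ is a bloc, and its members get their best outcome.

Suppose that an agent who votes for her worse outcome changes her vote. If a bloc excludes her, nothing changes. If she is in the smallest bloc, she destroys all blocs for her worse outcome and strictly gains. If there is no bloc, she also strictly gains. For either she creates a bloc for her better outcome, or her own signed weight moves by at least 2 while the other weights move by less than 1 in total.

Now fix an equilibrium at $\theta$. In a played profile with smallest bloc $Q$, all members of $Q$ vote sincerely. For $i\in Q$, the state $s_i$ then passes at $\theta$. Hence the outcome is $f(\theta)$ and $Q\subset A(\theta)$.

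In a played profile without a bloc, everyone votes sincerely. Since $A(\theta)$ is not a bloc, some $i\in A(\theta)$ names a state $s_i$ with $A(s_i)\not\subset A(\theta)$. Let her name $\theta$ instead. At every played profile that contains this message and has no bloc, she creates a bloc for $f(\theta)$ or raises only her own weight. At every played profile that contains it and has a bloc, she is outside the smallest bloc, so nothing changes. The deviation is profitable. Hence every played profile has a bloc and yields $f(\theta)$. This completes the proof of Theorem \ref{thm:main}. $\blacksquare$

\section{Discussion: finite mechanisms Vs infinite mechanisms}\label{sec:versus}

Neither new condition follows from Maskin monotonicity and the other. In both examples below, Theorem \ref{thm:xiong} provides an infinite implementing mechanism.

\paragraph{Overlap.} Let $Z=\{z_1,z_2\}$, and let $\Theta$ consist of all strict preference profiles. For $1\leq n\leq I$, the quota rule selects $z_1$ exactly when at least $n$ agents prefer it. Every quota rule is Maskin monotonic. Every set of size $n$ or $I-n+1$ is the active set of some state, so overlap holds if and only if both numbers exceed $I/2$. With Corollary \ref{cor:majority}, this shows that a finite mechanism implements the rule if and only if $I$ is odd and $n=(I+1)/2$. The positive half is the theorem of \citet{kn}. Majority rule with four agents and a fixed tie-breaker violates overlap but no other condition.

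\paragraph{Sole-agent monotonicity.} Consider the following rankings, from best to worst.
\begin{center}
\begin{tabular}{c|ccc|c}
&agent 1&agent 2&agent 3&$f$\\\hline
$\theta$&$z_1z_2z_3z_4$&$z_2z_3z_4z_1$&$z_3z_2z_4z_1$&$z_1$\\
$\theta'$&$z_3z_1z_2z_4$&$z_2z_3z_4z_1$&$z_2z_1z_3z_4$&$z_2$
\end{tabular}
\end{center}
Every cardinal representation is regular. From $\theta$ to $\theta'$, outcome $z_3$ overtakes $z_1$ for agent 1. From $\theta'$ to $\theta$, it overtakes $z_2$ for agent 3. So Maskin monotonicity holds. Overlap holds because agent 1 is always active. No-veto power also holds: an outcome ranked first by two agents is chosen. But $A(\theta)=\{1\}$, and agent 1 prefers $z_1$ to $f(\theta')$ at $\theta'$, which violates sole-agent monotonicity. Thus the sufficiency theorems of Maskin and Xiong fail for finite mechanisms on an open set of utilities.

\section{Discussion: the role of regularity}\label{sec:regular}

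Theorem \ref{thm:main} is false without (R2). Let all agents have a common utility function, with ranking $z_3z_2z_1z_4$ at $\theta$ and $z_4z_1z_2z_3$ at $\theta'$. Let $f(\theta)=z_1$ and $f(\theta')=z_2$. All agents are always active, and (R1) and (iii) hold. In a finite mechanism, a message profile that maximizes the common utility at $\theta$ is an equilibrium. If $z_2$ is attainable, this equilibrium does not yield $z_1$.

The theorem is also false without (R1), for a reason identified by \citet{x22}. Let $I=3$. At both states, agents 2 and 3 have $z_1$ and $z_2$ tied for best, and rank $z_3$ and $z_4$ in opposite ways. Agent 1 has $z_3\succ z_4\succ z_2\sim z_1$ at $\theta$, and $z_3\succ z_4\succ z_2\succ z_1$ at $\theta'$. Let $f(\theta)=z_1$ and $f(\theta')=z_2$. Then (R2) and (iii) hold. In an implementing mechanism, any deviation by agent 1 from an equilibrium at $\theta$ yields a lottery on $\{z_1,z_2\}$. It is therefore again an equilibrium at $\theta$, and yields $z_1$. The original profile is thus an equilibrium at $\theta'$ too, a contradiction.

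\section{Conclusion}\label{sec:conclusion}

For generic utilities, overlap and sole-agent monotonicity describe exactly what a designer with lotteries loses by using finitely many messages. She loses nothing if a strict majority is active at every state. A characterization for non-regular environments remains open, and Section \ref{sec:regular} shows that it will need further conditions.

\appendix

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:enforce}}\label{app:enforce}

Write $a=f(\theta)$, $A=A(\theta)$ and $B=B(\theta)$. If $B=\varnothing$, take any profile played in an equilibrium. So let $B\neq\varnothing$, and suppose that $A$ cannot enforce $a$.

Let $p(m)$ be the probability that $g(m)$ assigns to $Z\setminus\{a\}$, and let $W_i(m)=u_i^\theta\cdot(g(m)-a)$. Extend both multilinearly. Call $i$ \emph{extreme} if $a$ is best or worst for her at $\theta$. For an extreme agent, $W_i$ has a constant weak sign. By (R1), there is therefore $C\geq1$ such that
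\begin{equation}\label{eq:comparable}
p/C\leq|W_i|\leq Cp\quad\text{at all mixed profiles, for every extreme }i.
\end{equation}

For $n\geq2$, perturb the game at $\theta$: independently for each $j\in B$, with probability $1/n$ her message is replaced by a uniformly random one. Take an equilibrium of this finite game, and let $\lambda^n$ be the resulting profile of distributions over messages. Since $A$ cannot enforce $a$, we have $P_n:=p(\lambda^n)>0$. For $j\in B$, we have $W_j\geq0$, and hence
\begin{equation}\label{eq:approx}
W_j(\lambda^n)\geq(1-1/n)\,W_j(m_j,\lambda_{-j}^n)\quad\text{for all }m_j.
\end{equation}
For $i\in A$, every message played under $\lambda_i^n$ has payoff $W_i(\lambda^n)$. Together with (\ref{eq:comparable}), these facts give $p(m_i,\lambda_{-i}^n)\leq2C^2P_n$ for every extreme $i$ and every played $m_i$. The probability distribution $\nu^n(m)=\lambda^n(m)p(m)/P_n$ therefore satisfies
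\[
\nu^n(m)\leq2C^2\lambda_i^n(m_i)\quad\text{for all $m$ and every extreme }i.
\]
Pass to a subsequence along which $\lambda^n\to\lambda$ and $\nu^n\to\nu$. Then $\lambda$ is an equilibrium at $\theta$, so $p(\lambda)=0$. Moreover,
\begin{equation}\label{eq:support}
\nu(m)>0\ \Longrightarrow\ p(m)>0\text{ and }\lambda_i(m_i)>0\text{ for every extreme }i.
\end{equation}
If $\theta$ is polarized, all agents are extreme, and (\ref{eq:support}) contradicts $p(\lambda)=0$.

Now let $A=\{d\}$, and put $F=\{m_d:p(m_d,\lambda_B)>0\}$. Define $\rho(m_d)=0$ for $m_d\notin F$, and
\[
\rho(m_d)=\lim_n\frac{\lambda_d^n(m_d)}{P_n}=\frac{\sum_{m_B}\nu(m_d,m_B)}{p(m_d,\lambda_B)}\quad\text{for }m_d\in F.
\]
Then $\nu(m)=\rho(m_d)\lambda_B(m_B)p(m)$ for all $m$; for $m_d\notin F$, both sides vanish by (\ref{eq:support}). In particular $p(\rho,\lambda_B)=1$. For $j\in B$,
\[
\frac{W_j(\lambda^n)}{P_n}=\sum_{m:\,p(m)>0}\nu^n(m)\frac{W_j(m)}{p(m)}\ \longrightarrow\ W_j(\rho,\lambda_B).
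\]
Divide (\ref{eq:approx}) by $P_n$, discard on the right the nonnegative terms with $m_d\notin F$, and pass to the limit. This gives
\[
W_j(\rho,\lambda_B)\geq W_j(\rho,m_j,\lambda_{B\setminus\{j\}})\quad\text{for all }m_j.
\]
Every $m_d$ with $\rho(m_d)>0$ is a best reply to $\lambda_B^n$ for all large $n$, and hence to $\lambda_B$. After $\rho$ is normalized to a probability, $(\rho,\lambda_B)$ is therefore an equilibrium at $\theta$ with $p>0$. This contradicts implementation. $\blacksquare$

\subsection{Proof of Lemma \ref{lem:reduce}}\label{app:reduce}

Call the elements of $T_i=\{u_i^\theta:\theta\in\Theta\}$ the \emph{types} of agent $i$. Fix $\kappa\in(0,1]$ such that $u\cdot u'\leq1-\kappa$ for all distinct $u,u'\in\bigcup_iT_i$. By Maskin monotonicity, states with the same profile of types have the same value of $f$, and they induce the same game in every mechanism. Throughout Section \ref{sec:suff} and this proof, such states are regarded as one state. We may thus identify $\theta$ with $(u_i^\theta)_{i\in\I}$.

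\paragraph{Challenges.} Fix $s\in S$ and $i\in A(s)$. A type $t_i$ \emph{objects} to $s$ if $t_i\cdot y>t_i\cdot f(s)$ for some $y\in\LL_i(f(s),s)$. For each objecting type, pick such a $y$ in the dense subset $\LL_i^\circ(s)$. These lotteries form a finite menu. If $t_i$ objects, let $\phi_i^s(t_i)$ be a best element of the menu for $t_i$. Otherwise let $\phi_i^s(t_i)=f(s)$. A type that does not object strictly prefers $f(s)$ to the whole menu, because $\LL_i^\circ(s)$ is relatively open and the type is a nonzero vector in $V$. For $t\in\prod_iT_i$, put
\[
\phi^s(t)=\frac1{|A(s)|}\sum_{i\in A(s)}\phi_i^s(t_i).
\]
This lottery is $f(s)$ if no member of $A(s)$ objects, and lies in $Y^\circ$ otherwise. By (\ref{eq:bottom}), $\phi^s(\theta)=f(s)$ if and only if $s$ passes at $\theta$. Furthermore, for all $i$, $\theta$ and $t$,
\begin{equation}\label{eq:challenge}
u_i^\theta\cdot\phi^s(u_i^\theta,t_{-i})\geq u_i^\theta\cdot\phi^s(t),
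\end{equation}
with strict inequality if exactly one of the two lotteries is $f(s)$.

\paragraph{Levels.} For each $\theta$, each $\omega$ with label $s\in S$, and each vector of \emph{levels} $\ell\in\{0,\dots,H\}^{A(s)}$, we define a lottery $h^\theta(\omega,\ell)$. The integer $H$ is fixed below.

If $s$ passes at $\theta$, let $h^\theta(\omega,0)=f(s)$. For $\ell\neq0$, let $h^\theta(\omega,\ell)=\pi_i^\theta$, where $i$ is the smallest agent with $\ell_i>0$. This penalty exists by (\ref{eq:pass}).

If $s$ fails at $\theta$, use (R2) to pick $i,j\in A(s)$ with $u_i^\theta\neq u_j^\theta$, depending only on $(s,\theta)$. Let
\begin{equation}\label{eq:levels}
h^\theta(\omega,\ell)=\phi^s(\theta)+\frac{\max(\ell_i,\ell_j)}H\left[\gamma^\theta(\omega)-\phi^s(\theta)\right]+\zeta\,\one[\ell_i>\ell_j]\,(u_i^\theta-u_j^\theta).
\end{equation}
The segments from $\phi^s(\theta)$ to $\gamma^\theta(\omega)$ are finitely many compact subsets of $Y^\circ$. We can thus fix $\zeta>0$ such that (\ref{eq:levels}) lies in $Y^\circ$ for every $H$. Then fix $H>2/(\zeta\kappa)$. For levels below $H$:
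\begin{itemize}
\item[(L1)] If $\ell_i\leq\ell_j$, agent $i$ weakly gains at $\theta$ from raising $\ell_i$ by one. She gains at least $\zeta\kappa-2/H$ if $\ell_i=\ell_j$, and nothing changes if $\ell_i<\ell_j$.
\item[(L2)] If $\ell_j<\ell_i$, agent $j$ weakly gains at $\theta$ from raising $\ell_j$ by one. The maximum is unchanged, and the last term, which she dislikes, can only disappear.
\end{itemize}
Whether $s$ passes or fails, $h^\theta(\omega,0)=\phi^s(\theta)$.

\paragraph{The mechanism.} A report of agent $i$ consists of a type $t_i\in T_i$, an announcement $\theta_i^k\in\Theta$ for each round $k=1,\dots,K$, and a level $\ell_i^s\in\{0,\dots,H\}$ for each $s\in S$ with $i\in A(s)$. Let $H^s(t)=0$ if $\phi^s(t)=f(s)$, and $H^s(t)=H$ otherwise. The truthful report $e_i^\theta$ has type $u_i^\theta$, all announcements equal to $\theta$, and levels $H^s(\theta)$.

Let $\hat\theta^k$ be the state announced by a strict majority in round $k$, or a fixed default state if there is none. Define the \emph{main term}
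\[
X=
\begin{cases}
\frac1K\sum_k\gamma^{\hat\theta^k}(\omega)&\text{if }\sigma(\omega)=*,\\[2pt]
\frac1K\sum_kh^{\hat\theta^k}(\omega,\ell^s)&\text{if }\sigma(\omega)=s\text{ and }\ell^s\neq0,\\[2pt]
\phi^s(t)&\text{if }\sigma(\omega)=s\text{ and }\ell^s=0.
\end{cases}
\]
Call $(\omega,e)$ \emph{closed} if its label is a state $s$ with $\ell^s=0$ and $\phi^s(t)=f(s)$, and \emph{open} otherwise.

Consider the first round in which some announcement differs from the profile $t$, and let $J$ be the set of agents whose announcements differ from $t$ in that round. Put
\[
n_i=|\{k:\theta_i^k\neq t\}|+\sum_{s\in S:\,i\in A(s)}|\ell_i^s-H^s(t)|,
\]
\begin{equation}\label{eq:R}
R=\delta\sum_i\Big(t_i-\frac1K\sum_ku_i^{\hat\theta^k}\Big)-\frac{\delta_1}{|J|}\sum_{j\in J}t_j-\delta_2\sum_in_it_i\ \in V,
\end{equation}
where the second term is zero if there is no such round. The outcome is $g=X$ at closed profiles and $g=X+R$ at open profiles.

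The constants are chosen in the following order. At open profiles, $X$ lies in the convex hull of a finite subset of $Y^\circ$ that does not depend on $K$. Choose $\delta>0$ such that adding a vector in $V$ of length at most $(2I+1)\delta$ keeps this hull inside $Y$. Require also that $(2I+1)\delta$ is less than $\varepsilon$, and less than half of every positive payoff difference in (\ref{eq:pen}) and (\ref{eq:challenge}). Put $\delta_1=\kappa\delta/5$, and choose $K$ with
\begin{equation}\label{eq:K}
(2+2I\delta)/K<\delta_1\kappa/I^2.
\end{equation}
Finally, choose $\delta_2>0$ such that $\delta_2\sum_in_i\leq\delta_1$ at all profiles. Each of the last two terms of (\ref{eq:R}) has length at most $\delta_1$, so $\|R\|\leq(2I+1)\delta$. Thus $g$ takes values in $Y$, and (c) holds.

At $e=e^\theta$, we have $R=0$ and $X=\gamma^\theta(\omega)$, whether the label is $*$, passes or fails. This is the first half of (a).

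\paragraph{Incentives.} Fix the true state $\theta$, and write $u_i=u_i^\theta$. Let $\lambda$ be any mixed profile with the following property:
\begin{equation}\label{eq:hyp}
\text{no played $(\omega_i,e_i)$ with $e_i\neq e_i^\theta$ can be improved against $\lambda_{-i}$ by changing $e_i$.}
\end{equation}
We show that every played closed profile has a passing label, and that every played open profile has $e=e^\theta$.

\emph{Step 1: types.} Let agent $i$ replace a false type by $u_i$. If the profile is closed before and after, the outcome is unchanged. If it is open before and after, $X$ weakly improves by (\ref{eq:challenge}), and $R$ improves by at least $\delta\kappa-4\delta_1>0$. If exactly one of the two profiles is open, (\ref{eq:challenge}) is strict, and the improvement in $X$ exceeds $\|R\|$.

So the replacement never hurts her, and it strictly helps unless both profiles are closed. By (\ref{eq:hyp}), $t=\theta$ in every played open profile. If a played closed profile had a failing label $s$, some member of $A(s)$ would have a true type that objects and a reported type that does not. Her replacement would open the profile, contradicting (\ref{eq:hyp}).

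\emph{Step 2: announcements.} Announcements affect neither whether a profile is closed nor the outcome of a closed profile. Suppose that some played open profile contains a false announcement. Let $k$ be the earliest round in which this happens in any such profile, and take a message of an agent $i$ that is false in round $k$ in such a profile. Let her correct that announcement. In any played open profile containing this message, $J$ is the set of liars in round $k$, and $i\in J$. The last term of (\ref{eq:R}) improves by $\delta_2$.

If $u_j=u_i$ for all $j\in J$, then $|J|<I/2$ by (R2), so $\hat\theta^k=\theta$ before and after. The second term of (\ref{eq:R}) was worth $-\delta_1$ to her, its lowest possible value. She strictly gains.

Otherwise $J$ becomes $J\setminus\{i\}\neq\varnothing$, and the second term improves by
\[
\frac{\delta_1}{|J|(|J|-1)}\sum_{j\in J}(1-u_i\cdot u_j)\geq\frac{\delta_1\kappa}{I^2}.
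\]
A change in $\hat\theta^k$ costs her at most $(2+2I\delta)/K$ through $X$ and the first term of (\ref{eq:R}). By (\ref{eq:K}), she again strictly gains. This contradicts (\ref{eq:hyp}).

Thus types and announcements are truthful in all played open profiles. There, $R=-\delta_2\sum_in_iu_i$, and $X=h^\theta(\omega,\ell^s)$ if the label is $s$.

\emph{Step 3: levels.} Fix $s\in S$. Suppose that an agent moves her level for $s$ toward $H^s(\theta)$. At a played profile whose label is not $s$, this changes nothing if the profile is closed, and helps her by at least $\delta_2$ if it is open. It remains to examine played profiles with label $s$.

Suppose that $s$ passes. Let $i$ be the smallest agent who has $\ell_i^s>0$ in some played open profile, and let her reset that level to zero. Every played profile that contains her message and has label $s$ is open, with $X=\pi_i^\theta$. The main term becomes $f(\theta)$ or $\pi_j^\theta$ with $j>i$. By (\ref{eq:pen}) and the choice of $\delta$, she strictly gains. This contradicts (\ref{eq:hyp}), so there is no such agent.

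Suppose that $s$ fails. By Step 1, all played profiles with label $s$ are open, and they stay open when a level is raised. Let $i,j$ be the agents in (\ref{eq:levels}). Let $n$ be the lowest level for $s$ that either of them uses in a played open profile, and suppose that $n<H$. If $i$ uses level $n$ in such a profile, let her raise it by one. Since $\ell_j^s\geq n$ in all played open profiles, (L1) applies. Otherwise $j$ uses level $n$, and $\ell_i^s>n$ in all played open profiles. Let $j$ raise her level by one, so that (L2) applies. In both cases $X$ weakly improves and $R$ improves by $\delta_2$, contradicting (\ref{eq:hyp}). Hence $n=H$. The levels of the other members of $A(s)$ do not enter (\ref{eq:levels}), so the last term of (\ref{eq:R}) forces them to equal $H$ in played open profiles as well.

This proves the claim. Every equilibrium satisfies (\ref{eq:hyp}). If $(\omega,e)$ is closed with a passing label $s$, then $(\omega',e)$ is closed for every $\omega'$ with label $s$, and yields $f(s)=f(\theta)$. This proves (b).

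For the second half of (a), fix $\omega$ and $i$, and let $e_i$ maximize $u_i\cdot g(\omega,e_i,e_{-i}^\theta)$. The pure profile $(\omega,e_i,e_{-i}^\theta)$ satisfies (\ref{eq:hyp}). So it is truthful, or it is closed with a passing label. In both cases its outcome is $\gamma^\theta(\omega)$. $\blacksquare$

\subsection{Proof of Lemma \ref{lem:safe}}\label{app:safe}

By Lemma \ref{lem:reduce}(a) and (b), every played $(\omega,e)$ has outcome $\gamma^\theta(\omega)$. A played message $(\omega_i,e_i)$ thus earns $u_i^\theta\cdot\gamma^\theta(\omega_i,\mu_{-i})$, and all played messages of agent $i$ earn the same. This proves (a).

For (b), take a played message $(\omega_i,e_i)$, and consider the deviation to $(\omega_i',e_i)$. At a played profile whose ballots are bad, all reports are truthful by Lemma \ref{lem:reduce}(b). The outcome there changes from $\gamma^\theta(\omega)$ to $\gamma^\theta(\omega_i',\omega_{-i})$. At a played profile whose ballots are good, the outcome was $f(\theta)$. If the label is preserved, the outcome remains $f(\theta)$, by Lemma \ref{lem:reduce}(a) or (b). If $i\in B(\theta)$, no outcome is worse for her. The deviation therefore raises her payoff by at least the gain of the switch, so that gain cannot be positive. $\blacksquare$

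\end{document}
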